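# Spectrally Normalized Neural Networks with Diverging Depth: Debiasing and Optimal Margin Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The margin bound of Bartlett, Foster and Telgarsky controls a deep network by the product of its spectral norms times a correction factor that grows like $L^{3/2}$ with the depth $L$. Their lower bound involves only the product, and the correct factor has remained unknown. We determine its dependence on depth. The exponent $3/2$ comes from cross terms between the approximation errors of different layers, and these vanish once every layer is debiased. For arbitrary reference matrices, we replace the $\ell_{2/3}$ quasi-norm of the layerwise ratios in the bound by their $\ell_1$ norm, which grows like $L$. A matching lower bound identifies the worst-case fat-shattering dimension of wide networks up to universal constants. For zero reference matrices and coordinatewise activations, the $\ell_2$ norm suffices. This gives the rate $\sqrt{L/n}$, whose dependence on depth is optimal up to logarithmic factors.

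## 1. Introduction

Neural networks often have more weights than observations and still predict well. One explanation is that their complexity depends on the size of the weights rather than their number (Bartlett, 1998). Consider the network

$$F_A(x)=\sigma_L\big(A_L\,\sigma_{L-1}(\cdots\sigma_1(A_1x)\cdots)\big),\tag{1.1}$$

with fixed nonlinearities $\sigma_l$. Write $\|G\|_{2,1}$ for the sum of the Euclidean norms of the rows of $G$. Given reference matrices $M_l$, such as the initialization, the identity or zero, Bartlett, Foster and Telgarsky (2017) studied the class

$$\mathcal F=\{F_A:\ \|A_l\|_{\rm op}\le s_l,\ \ \|A_l-M_l\|_{2,1}\le b_l,\ \ l=1,\dots,L\}.\tag{1.2}$$

Put $\Pi=\prod_l s_l$ and $\beta_l=b_l/s_l$. For $n$ inputs in the unit ball, they bounded the Rademacher complexity of $\mathcal F$, up to logarithmic factors, by

$$\frac{\Pi\,\|\beta\|_{2/3}}{\sqrt n},\qquad \|\beta\|_{2/3}=\Big(\sum_l\beta_l^{2/3}\Big)^{3/2}.\tag{1.3}$$

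They also showed that the factor $\Pi$ is necessary. They noted that their lower bound does not account for the remaining factor, and left open the problem of finding matching bounds.

The gap matters when the depth grows. Golowich, Rakhlin and Shamir (2018) observed that with $M_l=0$ the factor $\|\beta\|_{2/3}$ is at least $L^{3/2}$, so that (1.3) is uninformative once $L\gtrsim n^{1/3}$. They obtained milder depth dependence by also controlling a product of Frobenius or Schatten norms, which is typically exponential in $L$. The PAC-Bayesian bound of Neyshabur, Bhojanapalli and Srebro (2018) is also of order at least $L^{3/2}$. Bounds that count parameters or ranks (Long and Sedghi, 2020; Ledent, Alves and Lei, 2025) pay a power of the width.

The closest recent work is Shamir (2026). For zero references and coordinatewise activations, his theorem gives the rate $\Pi(\|\beta\|_2^2/n)^{1/4}$ on the class (1.2), up to logarithms. It needs only Frobenius and operator norm constraints and has no dependence on the width. However, the rate is $n^{-1/4}$, and he notes that the proof does not readily extend to nonzero references.

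Our starting point is an idea from nonparametric regression. Bhattacharya, Fan and Mukherjee (2023) approximated a sum of a diverging number of components by neural networks. They found that the covariances between the componentwise errors can dominate the variances, and they debiased each approximant to make these covariances negligible. We apply this principle with layers in place of additive components. Their deterministic centering is not available here, because each error passes through all later nonlinearities. We instead randomize each layer so that it is unbiased conditionally on the approximation of the earlier ones.

Unbiased random compression of networks was used by Daniely and Granot (2019), who preserve unbiasedness through smooth activations. Shamir (2026) requires it only before each activation, as we do.

**Contribution.** We find the optimal dependence on depth for the class (1.2).

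- For arbitrary references and Lipschitz nonlinearities, we replace $\|\beta\|_{2/3}$ by $\|\beta\|_1$ (Theorems 2.3 and 2.4).
- We prove a matching lower bound for every choice of budgets. For large width $W$, the worst-case fat-shattering dimension at margin $\gamma$ has exact order $\gamma^{-2}\Pi^2\|\beta\|_1^2\log W$ (Theorem 2.7). The linear growth in depth is necessary even for ReLU networks of polynomial size (Theorem 2.8).
- For zero references and coordinatewise activations, we replace $\|\beta\|_{2/3}$ by $\|\beta\|_2$ and keep the rate $n^{-1/2}$ (Theorem 3.2). The resulting exponent $1/2$ of the depth is optimal (Theorem 3.4).

The table shows the Rademacher complexity for $\Pi=1$ and $\beta_l\equiv b$, without logarithmic factors.

| | Arbitrary references | Zero references, coordinatewise activations |
|---|---|---|
| Bartlett et al. (2017) | $L^{3/2}b/\sqrt n$ | $L^{3/2}b/\sqrt n$ |
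| Shamir (2026) | not covered | $(Lb^2/n)^{1/4}$ |
| Upper bound here | $Lb/\sqrt n$ | $\sqrt L\,b/\sqrt n$ |
| Lower bound here | $Lb/\sqrt n$ | $\sqrt{L/n}$, for $b\asymp\log L$ |

Section 2 treats arbitrary references and Section 3 treats zero references. Section 4 concludes. Section 5 proves the two covering theorems, and the Appendix contains the other proofs.

## 2. Analysis of networks with arbitrary references

For a matrix $G$, we write $G[j]$ for its $j$th row, $\|G\|$ for its Frobenius norm, and $\|G\|_1$ for the sum of the absolute values of its entries. The letters $C,c$ denote positive universal constants.

**Assumption 2.1.** All layer dimensions are at most $W$. Each $\sigma_l$ is $1$-Lipschitz for the Euclidean norm, and $\sigma_l(0)=0$. The maps $\sigma_l$, the matrices $M_l$ and the budgets $s_l>0$, $b_l\ge0$ do not depend on the data.

This is the setting of Bartlett et al. (2017); other Lipschitz constants simply multiply $\Pi$. The nonlinearities need not act coordinatewise.

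Let $X$ be the matrix with columns $x_1,\dots,x_n$, and apply $F_A$ to it column by column. Let $\mathcal N(\epsilon)$ be the least number of Frobenius balls of radius $\epsilon$, with arbitrary centers, that cover $\{F(X):F\in\mathcal F\}$. Let $P\le LW^2$ be the number of weights in the layers with $b_l>0$.

### 2.1. Approximation error

We approximate each layer by a randomized form of Maurey's sparsification (Pisier, 1981; Zhang, 2002). For a matrix $Z$, let $\overline Z$ be the matrix obtained by scaling each nonzero row to unit length.

**Lemma 2.2 (Debiased rounding).** *Let $G,Z$ be conformable matrices and $\eta>0$. Put*

$$\mu(G,Z)=\sum_{i,j}|G_{ij}|\,\|Z[j]\|\le\|G\|_{2,1}\|Z\|.$$

*There is a random integer matrix $K$, taking finitely many values, such that*

$$\mathbb E\,\eta K\overline Z=GZ,\qquad \mathbb E\|\eta K\overline Z-GZ\|^2\le\eta\,\mu(G,Z),\qquad \mathbb E\|K\|_1=\mu(G,Z)/\eta .$$

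*Proof.* Let $a_{ij}=G_{ij}\|Z[j]\|/\eta$. Independently for each $(i,j)$, choose $K_{ij}\in\{\lfloor a_{ij}\rfloor,\lceil a_{ij}\rceil\}$ with mean $a_{ij}$. Then $\mathbb E|K_{ij}|=|a_{ij}|$ and $\operatorname{Var}K_{ij}\le|a_{ij}|$. The three claims follow by summation. The bound on $\mu$ is the Cauchy–Schwarz inequality in each row. ∎

Debiasing is used through the following identity. Let $H$ be the true input of a layer and $\hat H$ a random approximation of it. If $\hat Y$ has conditional mean $A\hat H$ given the earlier randomness, then the cross term vanishes:

$$\mathbb E\|\hat Y-AH\|^2=\mathbb E\|A(\hat H-H)\|^2+\mathbb E\|\hat Y-A\hat H\|^2.\tag{2.1}$$

The inherited error $\hat H-H$ may be biased. Only the new error has to be centered.

**Theorem 2.3.** *Under Assumption 2.1, for every $X$ and every $\epsilon>0$,*

$$\log\mathcal N(\epsilon)\le\frac{16\,\Pi^2\|\beta\|_1^2\|X\|^2}{\epsilon^2}\,\log(2P+1).$$

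The proof is in Section 5.1. To see where the gain comes from, note that an error $\epsilon_l$ in layer $l$ costs about $\beta_l^2/\epsilon_l^2$ in entropy. The triangle inequality imposes $\sum_l\epsilon_l\le\epsilon$, and the least total cost is then $\|\beta\|_{2/3}^2/\epsilon^2$. With (2.1) we need only $\sum_l\epsilon_l^2\le\epsilon^2$, and the cost falls to $\|\beta\|_1^2/\epsilon^2$. The price is that the factor $\log(2W^2)$ of Bartlett et al. (2017, Theorem 3.3) becomes $16\log(2P+1)$.

### 2.2. Statistical error and main theorem

Let $(x_i,y_i)$ be i.i.d. labelled examples. The margin of $F$ at $(x,y)$ is $F(x)_y-\max_{j\ne y}F(x)_j$. Let $\mathcal R_\gamma(F)$ be the probability that the margin is at most $\gamma$, and let $\hat{\mathcal R}_\gamma(F)$ be its empirical version. Thus $\mathcal R_0$ bounds the classification error.

For networks with two outputs, put $f=F_1-F_2$ and

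$$\mathfrak R_n(\mathcal F)=\sup_{\|x_i\|\le1}\mathbb E\sup_{F\in\mathcal F}\frac1n\sum_{i=1}^n\varepsilon_if(x_i),$$

where the $\varepsilon_i$ are independent uniform signs. Points $x_1,\dots,x_m$ are *shattered with margin $\gamma$* if there are levels $r_i$ such that every sign vector $\varepsilon$ admits an $F\in\mathcal F$ with $\varepsilon_i(f(x_i)-r_i)\ge\gamma$ for all $i$. The largest such $m$, for points in the unit ball, is $\operatorname{fat}_\gamma(\mathcal F)$.

**Theorem 2.4 (Main theorem).** *Let Assumption 2.1 hold, and put $\Gamma=\Pi\|\beta\|_1\sqrt{\log(2P+1)}$. Fix $\gamma>0$ and $\delta\in(0,1)$. With probability at least $1-\delta$, every $F\in\mathcal F$ satisfies*

$$\mathcal R_0(F)\le\hat{\mathcal R}_\gamma(F)+C\,\frac{\Gamma\|X\|\log(2n)}{\gamma n}+C\sqrt{\frac{\log(2/\delta)}n}.$$

*For networks with two outputs,*

$$\mathfrak R_n(\mathcal F)\le\frac{C\Gamma\log(2n)}{\sqrt n},\qquad \operatorname{fat}_\gamma(\mathcal F)\le\frac{C\Gamma^2}{\gamma^2}.$$

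The proof is in Appendix A.1.

**Remark 2.5 (Residual scaling).** Take $M_l=I$, $b_l=B/L$ and $s_l=1+s/L$. Then (1.3) grows like $\sqrt L$, a defect that Marion (2023) pointed out for residual networks. Theorem 2.4 has $\Gamma\le e^sB\sqrt{\log(2LW^2+1)}$, with no regularity assumption on the weights across layers.

**Remark 2.6 (Norms observed after training).** Take a union bound over $s_l\in e^{\mathbb Z/L}$ and $b_l,\gamma\in2^{\mathbb Z}$. Give an exponent $i$ the weight $(1+|i|)^{-2}/3$ in each of these $2L+1$ choices. The theorem then holds with the norms of the fitted network in place of the budgets, at an additional cost of $\sqrt{L/n}$ times logarithmic factors.

### 2.3. Minimax lower bound

Call a class *elementary* if it has two outputs and the following form:

- each $M_l$ is a multiple of the identity;
- $\sigma_1,\dots,\sigma_{L-1}$ are the ReLU;
- $\sigma_L$ is a fixed ReLU network without biases whose matrices have operator norm at most one.

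An elementary class satisfies the conditions on the nonlinearities in Assumption 2.1. We may also unroll $\sigma_L$ into ordinary ReLU layers with $s_l=1$ and $b_l=0$. This leaves $\Gamma$ unchanged, so the lower bounds below apply to pure ReLU networks.

**Theorem 2.7.** *Let $L$ and the budgets be arbitrary, and put $R=\Pi\|\beta\|_1$. Suppose that $0<\gamma\le c\min\{R,\Pi\}$ and $W\ge(R/\gamma)^4$. There is an elementary class of width at most $W$ with*

$$\operatorname{fat}_\gamma(\mathcal F)\ge c\,\frac{R^2}{\gamma^2}\log W .$$

*If also $W\ge L$, then the largest value of $\operatorname{fat}_\gamma(\mathcal F)$ under Assumption 2.1 is of order $(R/\gamma)^2\log W$.*

The proof, in Appendix A.3, pools the budgets of all layers to write one codeword, which the fixed map $\sigma_L$ decodes. Encoding labels in the weights and decoding them by a Lipschitz map is a device of Magen and Shamir (2023) and Daniely and Granot (2024).

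The decoder in Theorem 2.7 is very deep. A shallow one loses only an arbitrarily small power.

**Theorem 2.8.** *For every $\delta\in(0,1)$ there is a constant $C_\delta$ with the following property. For all budgets with $\|\beta\|_1>0$ and all $m\ge2$, some elementary class shatters $m$ points of the unit ball with margin*

$$C_\delta^{-1}m^{-\delta}\,\Pi\,\min\{1,\|\beta\|_1/\sqrt m\}.$$

*Its width is at most $C_\delta m^{1+\delta}$, and $\sigma_L$ has at most $C_\delta\log m$ layers.*

The proof is in Appendix A.4. If $m$ points are shattered with margin $\gamma$, then

$$\mathfrak R_n(\mathcal F)\ge c\gamma\sqrt{m/n}\qquad(n\ge m).\tag{2.2}$$

To see this, repeat each point $\lfloor n/m\rfloor$ times, pad with zero inputs, and apply Khintchine's inequality. Now take $s_l=b_l=1$ and $m=n=L^2$ in Theorem 2.8. It follows that no bound of the form $L^a\operatorname{polylog}(nLW)/\sqrt n$ with $a<1$ can hold for ReLU networks with these budgets.

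**Remark 2.9 (All learning rules).** In Theorem 2.7 the levels are zero. For a distribution supported on the $m$ shattered points, some $F\in\mathcal F$ therefore has $\mathcal R_{\gamma/2}(F)$ equal to the Bayes risk. For $n\ge Cm$, the minimax excess risk over these distributions is at least $c\sqrt{m/n}$ (Devroye, Györfi and Lugosi, 1996, Chapter 14). Hence every learning rule has, for some distribution, expected error at least

$$\inf_{F\in\mathcal F}\mathcal R_{\gamma/2}(F)+c\,\frac{R\sqrt{\log W}}{\gamma\sqrt n}.$$

When $W\ge L$, this matches Theorem 2.4 up to the factor $\log(2n)$.

## 3. Analysis of networks with zero references

The lower bounds above use identity references to carry many coordinates through the network at no cost. When $M_l=0$, a layer preserves only a few directions, and a smaller bound is possible.

**Assumption 3.1.** We have $M_l=0$ and $b_l\ge s_l$ for all $l$. The maps $\sigma_1,\dots,\sigma_{L-1}$ act coordinatewise.

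The condition $b_l\ge s_l$ costs nothing, since $\|A\|_{\rm op}\le\|A\|_{2,1}$.

### 3.1. Approximation and statistical error

**Theorem 3.2.** *Under Assumptions 2.1 and 3.1, for every $X$ and every $\epsilon>0$,*

$$\log\mathcal N(\epsilon)\le\frac{C\,\Pi^2\|\beta\|_2^2\|X\|^2}{\epsilon^2}\,\log^2(2LW).$$

**Corollary 3.3.** *Under Assumptions 2.1 and 3.1, all conclusions of Theorem 2.4 hold with $\Gamma=\Pi\|\beta\|_2\log(2LW)$.*

The proof of Theorem 3.2, in Section 5.2, builds on the scheme of Shamir (2026). He estimates the input of a layer along its leading singular directions from a few units, and samples the remainder without bias. The variance is then controlled by the squared norm that the layer loses, and these losses telescope.

In his compressed network, each of about $\beta_l/\epsilon^2$ sampled units reads every sampled unit of the preceding layer. This is the source of the order $\epsilon^{-4}$. We debias a second time, by applying Lemma 2.2 to the sampled remainder. The remainder can then be recorded once for the whole layer, and a sampled unit needs only $O(\beta_{l-1}+\beta_l)$ further numbers. This step uses the $(2,1)$ norm, so Theorem 3.2 does not replace Shamir's result for classes with Frobenius constraints alone.

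### 3.2. Minimax lower bound

**Theorem 3.4.** *For every $L\ge2$ there is a class of ReLU networks of depth $L$ and width at most $C\log L$, with $M_l=0$, $s_l=1$ and $1\le b_l\le C\log L$, such that $\operatorname{fat}_c(\mathcal F)\ge L-1$. For this class and all $n\ge L$,*

$$c\sqrt{L/n}\le\mathfrak R_n(\mathcal F)\le C\sqrt{L/n}\,\log^2(2L)\log(2n).$$

The proof is in Appendix A.5.

## 4. Conclusion

The optimal exponent of the depth in the spectrally normalized bound is $1$ for arbitrary references. It is $1/2$ for zero references with coordinatewise activations. In both cases the improvement over $3/2$ comes from making the error of each layer orthogonal to the error it inherits.

Some finer questions remain. We do not know whether the factor $\log(2n)$ in Theorem 2.4 is needed, or whether the loss $m^{-\delta}$ in Theorem 2.8 can be removed. For zero references we have shown that the dependence on depth is sharp, but not that the joint dependence on depth and on large budgets is sharp.

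## 5. Proofs of Theorems 2.3 and 3.2

We may assume $X\ne0$. Put $\pi_l=\|X\|s_1\cdots s_l$. Divide $X$ by $\|X\|$, divide $A_l$ and $M_l$ by $s_l$, and replace $\sigma_l(z)$ by $\sigma_l(\pi_lz)/\pi_l$. This preserves the assumptions and divides the output by $\Pi\|X\|$. We therefore take

$$\|X\|=1,\qquad s_l=1,\qquad b_l=\beta_l.$$

Fix admissible weights, and let $H_0=X$ and $H_l=\sigma_l(A_lH_{l-1})$. Then $\|H_l\|\le1$. A single ball suffices when $\epsilon\ge1$, so assume $\epsilon<1$.

Both proofs construct $\hat H_0=X$ and $\hat H_l=\sigma_l(\hat Y_l)$, where $\hat Y_l$ has conditional mean $A_l\hat H_{l-1}$. Put $v_l=\mathbb E\|\hat Y_l-A_l\hat H_{l-1}\|^2$. By (2.1) and the Lipschitz property,

$$\mathbb E\|\hat H_l-H_l\|^2\le v_1+\dots+v_l.\tag{5.1}$$

We also use Markov's inequality in the following form. If two nonnegative variables have means at most $a>0$ and $a'>0$, then at some outcome they are at most $2a$ and $2a'$ simultaneously.

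### 5.1. Proof of Theorem 2.3

Let $B=\sum_lb_l$. The case $B=0$ is trivial, so put $\eta=\epsilon^2/(4B)$.

**Step 1: (Debiasing each layer)** Given $\hat H_{l-1}$, apply Lemma 2.2 with $G=A_l-M_l$ and $Z=\hat H_{l-1}$. Set

$$\hat Y_l=M_l\hat H_{l-1}+\eta K_l\overline{\hat H_{l-1}}.$$

This has the required conditional mean, and

$$v_l\le\eta b_l\,\mathbb E\|\hat H_{l-1}\|,\qquad \mathbb E\|K_l\|_1\le\eta^{-1}b_l\,\mathbb E\|\hat H_{l-1}\|.$$

**Step 2: (Summing the errors)** We claim that $\mathbb E\|\hat H_l\|\le2$ for all $l$. This holds for $l=0$. If it holds at all indices below $l$, then (5.1) gives $\mathbb E\|\hat H_l-H_l\|^2\le2\eta B=\epsilon^2/2$, and so it holds at $l$. Consequently

$$\mathbb E\|\hat H_L-H_L\|^2\le\frac{\epsilon^2}2,\qquad \mathbb E\sum_l\|K_l\|_1\le\frac{8B^2}{\epsilon^2}.$$

At some outcome, $\|\hat H_L-H_L\|\le\epsilon$ and $\sum_l\|K_l\|_1\le k:=\lfloor16B^2/\epsilon^2\rfloor$.

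**Step 3: (Counting)** The matrix $\hat H_L$ depends on the weights only through $K_1,\dots,K_L$, and $K_l=0$ when $b_l=0$. An integer vector in $\mathbb Z^P$ of $\ell_1$ norm at most $k$ is a sum of $k$ vectors from $\{0,\pm e_1,\dots,\pm e_P\}$. Hence at most $(2P+1)^k$ centers are needed. ∎

### 5.2. Proof of Theorem 3.2

We first record a guarantee for the randomized Kaczmarz method (Strohmer and Vershynin, 2009; Zouzias and Freris, 2013).

**Lemma 5.1.** *Let $V$ have $p\ge1$ columns and singular values in $[1/2,2]$. Let $H,S^*$ be conformable matrices. There is a list of $\lceil32p\log L\rceil$ row indices such that a fixed rule, using only the listed pairs $(V[j],H[j])$, produces a matrix $S$ with*

$$\|S-S^*\|\le2\|H-VS^*\|+\|S^*\|/L.$$

*Proof.* Start from $S=0$. At each step, draw $j$ with probability $\|V[j]\|^2/\|V\|^2$ and update

$$S\leftarrow S+V[j]^\top(H[j]-V[j]S)/\|V[j]\|^2.$$

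Put $\Delta=H-VS^*$, and let $D_t$ be the value of $S-S^*$ after $t$ steps. By Pythagoras' theorem,

$$\|D_{t+1}\|^2=\|D_t\|^2-\frac{\|V[j]D_t\|^2}{\|V[j]\|^2}+\frac{\|\Delta[j]\|^2}{\|V[j]\|^2}.$$

Since $\|VD_t\|^2\ge\|D_t\|^2/4$, taking expectations gives

$$\mathbb E\|D_{t+1}\|^2\le\Big(1-\frac1{4\|V\|^2}\Big)\mathbb E\|D_t\|^2+\frac{\|\Delta\|^2}{\|V\|^2}.$$

As $1/4\le\|V\|^2\le4p$, we obtain $\mathbb E\|D_t\|^2\le e^{-t/(16p)}\|S^*\|^2+4\|\Delta\|^2$. Take $t=\lceil32p\log L\rceil$ and a list for which $\|D_t\|^2$ is at most its mean. ∎

We now prove the theorem. Recall that $b_l\ge1$. Put $b_0=0$, $a_l=b_{l-1}+b_l$ and $\xi=1/(4LW^2)$. The parameter $\eta>0$ is chosen in Step 4. We construct

$$\hat Y_l=U_lS_l+T_l,$$

where $U_l$ has $p_l\le2b_l$ columns. The matrices $S_l,T_l$ will be recoverable from a short message that contains only a few rows of $U_l$.

**Step 1: (The leading directions)** Every row of $A_l$ has norm at most one, so $\|A_l\|^2\le b_l$. For $l<L$, let the columns of $V_l^\circ$ be the right singular vectors of $A_l$ with singular value above $1/\sqrt2$. Their number $p_l$ is at most $2b_l$, and for every $H$,

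$$\|H-V_l^\circ V_l^{\circ\top}H\|^2\le2\big(\|H\|^2-\|A_lH\|^2\big).\tag{5.2}$$

Round the entries of $V_l^\circ$ to the nearest multiples of $\xi$ to obtain $V_l$. Round $A_lV_l$ in the same way to obtain $U_l$, and put $E_l=A_lV_l-U_l$. Then

$$\|V_l-V_l^\circ\|\le\frac1{4L},\qquad\|E_l\|_{2,1}\le\frac1L.$$

The singular values of $V_l$ lie in $[1/2,2]$, and the entries of $U_l,V_l$ lie in $[-2,2]$. Set $p_0=p_L=0$. Products involving a matrix with no columns are zero.

Condition on the earlier layers and write $H=\hat H_{l-1}$. If $p_l\ge1$, obtain $S_l$ from Lemma 5.1 with $V=V_l$ and $S^*=V_l^{\circ\top}H$. In all cases put $Q_l=H-V_lS_l$. For $l<L$, the lemma and (5.2) give

$$\|S_l\|\le C\|H\|,\qquad\|Q_l\|^2\le C\Big(\|H\|^2-\|A_lH\|^2+\frac{\|H\|^2}{L^2}\Big).\tag{5.3}$$

For $l=L$ we have $Q_L=H$.

**Step 2: (Sampling the remainder)** Keep row $j$ of $Q_l$, independently of the other rows, with probability

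$$q_j=\min\Big\{1,\frac{\|A_le_j\|\,\|Q_l[j]\|}{\eta\sqrt{a_l}}\Big\}.$$

Divide each kept row by $q_j$ and set the others to zero. Call the result $\check Q_l$. Rows with $q_j=0$ do not contribute to $A_lQ_l$, so $A_l\check Q_l$ has conditional mean $A_lQ_l$.

By Cauchy–Schwarz, $\sum_j\|A_le_j\|\|Q_l[j]\|\le\sqrt{a_l}\,\|Q_l\|$. Therefore, conditionally on the earlier layers,

$$\mathbb E\|A_l\check Q_l-A_lQ_l\|^2\le\eta a_l\|Q_l\|,\qquad\mathbb E\,\#\{\text{kept rows}\}\le\frac{\|Q_l\|}\eta,\qquad\mathbb E\,\mu(A_l,\check Q_l)\le b_l\|Q_l\|.\tag{5.4}$$

**Step 3: (Rounding the remainder)** Apply Lemma 2.2 to

$$G=\begin{pmatrix}A_l&E_l\end{pmatrix},\qquad Z_l=\begin{pmatrix}\check Q_l\\S_l\end{pmatrix},$$

and set $T_l=\eta K_l\overline{Z_l}$. Given the earlier layers, $\hat Y_l=U_lS_l+T_l$ has mean

$$U_lS_l+A_lQ_l+E_lS_l=A_l(V_lS_l+Q_l)=A_l\hat H_{l-1}.$$

The sampling and rounding errors are orthogonal, and $\mu(G,Z_l)\le\mu(A_l,\check Q_l)+\|S_l\|/L$. Put

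$$\omega_l=a_l\,\mathbb E\big(\|Q_l\|+\|\hat H_{l-1}\|/L\big).$$

Then (5.3), (5.4) and Lemma 2.2 give

$$v_l\le C\eta\,\omega_l,\qquad\mathbb E\big(\|K_l\|_1+a_l\,\#\{\text{kept rows}\}\big)\le C\omega_l/\eta.\tag{5.5}$$

**Step 4: (Combining the layers)** Let $v=\sum_lv_l$, which is finite because the construction has finitely many outcomes. Put

$$h_l=\mathbb E\|\hat H_l\|^2,\qquad\lambda_l=h_{l-1}-\mathbb E\|A_l\hat H_{l-1}\|^2\ge0.$$

Unbiasedness gives $h_l\le\mathbb E\|\hat Y_l\|^2=h_{l-1}-\lambda_l+v_l$. Summing over $l$,

$$\max_lh_l\le1+v,\qquad\sum_l\lambda_l\le1+v.$$

By (5.3), $\sum_l\mathbb E(\|Q_l\|+\|\hat H_{l-1}\|/L)^2\le C(1+v)$. Cauchy–Schwarz now yields

$$\sum_l\omega_l\le C\|b\|_2\sqrt{1+v}.$$

Take $\eta=c\epsilon^2/\|b\|_2$ with $c$ small. Then (5.5) gives $v\le\frac14\epsilon^2\sqrt{1+v}$, which forces $v\le\epsilon^2/2$. By (5.1) and (5.5), there is an outcome with

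$$\|\hat H_L-H_L\|\le\epsilon,\qquad\sum_l\big(\|K_l\|_1+a_l\,\#\{\text{kept rows in layer }l\}\big)\le\frac{C\|b\|_2^2}{\epsilon^2}.\tag{5.6}$$

**Step 5: (Counting)** For each layer $l$, the message contains:

- the integer $p_l$;
- the indices listed in Lemma 5.1 and those kept in Step 2, each with the rows $U_{l-1}[j]$ and $V_l[j]$;
- the matrix $K_l$, as a list of $\|K_l\|_1$ signed positions.

Each index with its two rows takes $1+p_{l-1}+p_l\le3a_l$ symbols.

We check that the message determines $\hat H_L$. Suppose that $S_{l-1}$ and $T_{l-1}$ have been recovered. Since $\sigma_{l-1}$ acts coordinatewise, each recorded row $U_{l-1}[j]$ determines row $j$ of $\hat H_{l-1}=\sigma_{l-1}(U_{l-1}S_{l-1}+T_{l-1})$. For $l=1$ these are rows of $X$.

The rule of Lemma 5.1 then gives $S_l$, and hence the kept rows of $Q_l$. These determine $\overline{Z_l}$, because normalization removes the factors $1/q_j$. Thus $T_l$ is determined. Finally, $\hat H_L=\sigma_L(T_L)$ since $p_L=0$.

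All symbols, including separators, come from an alphabet of size at most $(2LW)^C$. By (5.6), Lemma 5.1 and $b_l\ge1$, the message has length at most $C\|b\|_2^2(\epsilon^{-2}+\log(2L))$. Hence

$$\log\mathcal N(\epsilon)\le C\|b\|_2^2\big(\epsilon^{-2}+\log(2L)\big)\log(2LW).$$

Since $\epsilon<1$, this proves the theorem. ∎

## Appendix A. Proofs

We use the Varshamov–Gilbert bound: $\{0,1\}^M$ contains at least $2^{M/8}$ words at pairwise Hamming distance at least $M/8$. See Tsybakov (2009, Lemma 2.9); the case $M<8$ is trivial.

For $w\in\{0,1\}^M$, put $\phi(w)=(w,\mathbf 1-w)/\sqrt M$. This is a nonnegative unit vector, and $\langle\phi(w),\phi(w')\rangle\le7/8$ for distinct words of such a code.

### A.1. Proof of Theorem 2.4 and Corollary 3.3

In both cases, $\log\mathcal N(\epsilon)\le C\Gamma^2\|X\|^2/\epsilon^2$. Dudley's inequality states that, for a bounded set $T\subset\mathbb R^n$ with Euclidean covering numbers $\mathcal N_T$ and any $\alpha>0$,

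$$\mathbb E\sup_{t\in T}\langle\varepsilon,t\rangle\le C\alpha\sqrt n+C\int_\alpha^\infty\sqrt{\log\mathcal N_T(\epsilon)}\,d\epsilon.$$

Suppose that $\log\mathcal N_T(\epsilon)\le g^2/\epsilon^2$ for all $\epsilon$. Then $\mathcal N_T(\epsilon)=1$ for $\epsilon>2g$. The choice $\alpha=g/\sqrt n$ bounds the right side by $Cg\log(2n)$. Applied to the vectors $(f(x_i))_i$, with $g=C\Gamma\|X\|$, this proves the bound on $\mathfrak R_n$.

The ramp loss equals $1$ at margins at most $0$, equals $0$ at margins at least $\gamma$, and is linear in between. It is $(2/\gamma)$-Lipschitz in the output of the network. The same argument bounds the empirical Rademacher complexity of the loss class by $C\Gamma\|X\|\log(2n)/(\gamma n)$.

For a class of $[0,1]$-valued losses, with probability at least $1-\delta$, every expectation is at most the empirical mean, plus twice this complexity, plus $3\sqrt{\log(2/\delta)/(2n)}$ (Mohri et al., 2018, Theorem 3.3). This gives the margin bound.

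Finally, suppose that $m$ points of the unit ball are shattered with margin $\gamma$. The Varshamov–Gilbert bound gives $2^{m/8}$ networks whose outputs on these points are pairwise at least $c\gamma\sqrt m$ apart. Since $\|X\|^2\le m$, the covering bound at radius $c\gamma\sqrt m/3$ yields $m\le C\Gamma^2/\gamma^2$. ∎

### A.2. Two lemmas for the lower bounds

ReLU networks without biases are positively homogeneous. Multiplying $A_l$ and $M_l$ by $s_l$ therefore multiplies the output by $\Pi$. We may thus assume $s_l=1$, and we write $B=\sum_lb_l>0$.

**Lemma A.1 (Pooling the budgets).** *There are references $M_l$ that are multiples of the identity, and a number $\alpha\in[1/2,1]$, with the following property. Let $r\ge0$ be a vector with $\|r\|\le1/2$ and $\|r\|_1\le B$. Some admissible weights, with ReLU activations, map every input $\frac12(1,0,u)$ with $u\ge0$ to $\frac\alpha2(1,r,u)$.*

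*Proof.* Put $t_l=b_l/(2B)$ and $M_l=(1-t_l)I$. Define

$$\alpha=\prod_l(1-t_l),\qquad\lambda=\sum_l\frac{t_l}{1-t_l}.$$

Both lie in $[1/2,1]$. Let $G$ be the matrix that maps $(x_0,z,u)$ to $(0,x_0r/\lambda,0)$. Then $G^2=0$, $\|G\|_{\rm op}\le1$ and $\|G\|_{2,1}\le2B$.

The matrices $A_l=(1-t_l)I+t_lG$ are therefore admissible. Their entries are nonnegative, so every ReLU acts as the identity. Their product is $\alpha(I+\lambda G)$. ∎

**Lemma A.2 (Decoding).** *Let $z_1,\dots,z_N\in\mathbb R^D$ be nonnegative unit vectors with pairwise inner products at most $15/16$, and let $y\in\{0,1\}^N$. There is a ReLU network with $N+1$ layers, hidden width $D+3$ and all operator norms at most one, that maps*

$$(z_a,1,1)\mapsto c_0\,(y_a,1-y_a),\qquad a=1,\dots,N.$$

*Here $c_0=5/481$.*

*Proof.* Put $\theta=15/16$ and $\kappa=(1-\theta)/(1+\theta^2)$. We define linear isometries $J_a:\mathbb R^{D+2}\to\mathbb R^{D+3}$. If $y_a=0$, let $J_au=(u,0)$. If $y_a=1$, let

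$$\nu_a=\frac{(z_a,-\theta,0)}{\sqrt{1+\theta^2}},\qquad J_au=\big(u-\langle\nu_a,u\rangle\nu_a,\ -\langle\nu_a,u\rangle\big).$$

Write $\sigma$ for the ReLU, and apply the maps $\Psi_a(u)=J_a^\top\sigma(J_au)$ in the order $a=1,\dots,N$. If $y_a=0$, then $\Psi_a$ fixes all nonnegative vectors. If $y_a=1$ and the first block of $J_au$ is nonnegative, then $\Psi_a$ is the projection onto a half-space:

$$\Psi_a(u)=u-\max\{\langle\nu_a,u\rangle,0\}\,\nu_a.$$

We claim that the input $(z_{a'},1,1)$ changes only at step $a=a'$, and only if $y_{a'}=1$, when it becomes $((1-\kappa)z_{a'},1+\theta\kappa,1)$. Assume this up to a step $a$ with $y_a=1$, and write the current state as $(z,w,1)$. The first block of $J_a(z,w,1)$ is

$$(z-tz_a,\ w+\theta t,\ 1),\qquad t=\frac{\langle z_a,z\rangle-\theta w}{1+\theta^2}.$$

Its middle entry equals $(w+\theta\langle z_a,z\rangle)/(1+\theta^2)$, which is nonnegative. If $a\ne a'$, then $\langle z_a,z\rangle\le\theta\le\theta w$, so $t\le0$. The block is nonnegative and the state is unchanged. If $a=a'$, then $t=\kappa<1$. The block is again nonnegative and the state changes as claimed.

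The last two coordinates thus end as $(1+\theta\kappa y_{a'},1)$. Let $O$ select these coordinates and multiply them by

$$\frac13\begin{pmatrix}1&-1\\-1&1+\theta\kappa\end{pmatrix}.$$

Then $\|O\|_{\rm op}\le1$, and the output is $(\theta\kappa/3)(y_{a'},1-y_{a'})$, with $\theta\kappa/3=c_0$. The required weight matrices are $J_1,\ J_2J_1^\top,\ \dots,\ J_NJ_{N-1}^\top,\ OJ_N^\top$. ∎

### A.3. Proof of Theorem 2.7

Assume $\gamma\le(c_0/6)\min\{1,B\}$. Put

$$\rho=3\gamma/c_0,\qquad k=\lfloor B^2/\rho^2\rfloor,\qquad q=\lfloor W/(3k)\rfloor.$$

Then $\rho\le1/2$ and $k\ge4$. The condition $W\ge(B/\gamma)^4$ gives $k\le\sqrt W/9$, and hence $q\ge\sqrt W\ge16$.

**Step 1: (The code)** A Hamming ball of radius $k/2$ in $[q]^k$ has at most $2^kq^{k/2}$ elements. Greedy selection therefore gives at least $q^{k/2}2^{-k}\ge q^{k/4}$ words at pairwise distance more than $k/2$.

Let $m=\lfloor(k/4)\log_2q\rfloor$, and assign a different word to each $y\in\{0,1\}^m$. Replace each letter by the corresponding basis vector of $\mathbb R^q$, concatenate, and divide by $\sqrt k$. This gives nonnegative unit vectors $\zeta_y\in\mathbb R^{kq}$ with $\|\zeta_y\|_1=\sqrt k$ and pairwise inner products at most $1/2$.

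**Step 2: (The decoder)** The unit vectors $z_{y,i}=(\zeta_y,e_i)/\sqrt2$, for $i\in[m]$, have pairwise inner products at most $3/4$. Apply Lemma A.2, giving $z_{y,i}$ the label $y_i$. Let $\sigma_L$ discard the first coordinate and apply the resulting network. This single decoder serves all $y$.

**Step 3: (Shattering)** The points

$$x_i=\tfrac12\big(1,\ 0,\ \rho e_i,\ \sqrt2\rho,\ \sqrt2\rho\big),\qquad i\in[m],$$

lie in the unit ball. Given $y$, apply Lemma A.1 with $r=\rho\zeta_y$, which satisfies $\|r\|_1=\rho\sqrt k\le B$. The decoder receives $(\alpha\rho/\sqrt2)(z_{y,i},1,1)$. Therefore

$$f(x_i)=\frac{c_0\alpha\rho}{\sqrt2}\,(2y_i-1),\qquad\frac{c_0\alpha\rho}{\sqrt2}\ge\gamma.$$

The width is $kq+m+3\le2kq+3\le W$, and $m\ge c(B/\gamma)^2\log W$. This proves the lower bound. When $W\ge L$ we have $\log(2P+1)\le C\log W$, and Theorem 2.4 gives the matching upper bound. ∎

### A.4. Proof of Theorem 2.8

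We use an iterated code in the manner of Elias (1954). Put $c_1=\sqrt2c_0$. Choose an integer $q\ge2$ with $\log(8/c_1)\le\delta\log q$, and let $k=\lceil\log_qm\rceil$. Then

$$m\le q^k\le qm,\qquad(8/c_1)^k\le(8/c_1)\,m^\delta.\tag{A.1}$$

**Step 1: (Encoding)** By the Varshamov–Gilbert bound, there is a map $\operatorname{enc}:\{0,1\}^q\to\{0,1\}^{8q}$ whose values are at pairwise distance at least $q$.

Let $y^{(0)}=y$ be a binary array indexed by $[q]^k$. Obtain $y^{(j)}$ by applying $\operatorname{enc}$ to every line of $y^{(j-1)}$ in direction $j$. Thus $y^{(j)}$ is indexed by $[8q]^j\times[q]^{k-j}$. For an index $i=(i_1,\dots,i_k)\in[q]^k$, define

$$\zeta_j=\phi\big(y^{(j)}(\,\cdot\,,i_{j+1},\dots,i_k)\big),\qquad\tau_j=(e_{i_j},\sqrt2,\sqrt2).$$

The vector $\zeta_k$ does not depend on $i$, and $\zeta_0=(y_i,1-y_i)$.

**Step 2: (Decoding one direction)** The $q2^q$ vectors $(\phi(\operatorname{enc}v),e_a)/\sqrt2$ have pairwise inner products at most $15/16$. By Lemma A.2, a fixed network with $q2^q+1$ layers maps

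$$\big(\phi(\operatorname{enc}v),e_a,\sqrt2,\sqrt2\big)\mapsto c_1(v_a,1-v_a).$$

Up to the order of its coordinates, $\zeta_j$ consists of $n_j=(8q)^{j-1}$ blocks of the form $\phi(\operatorname{enc}v)/\sqrt{n_j}$. Use one isometric layer to give each block a copy of $\tau_j/\sqrt{n_j}$, and run $n_j$ copies of the fixed network in parallel. This maps $(\zeta_j,\tau_j)$ to $c_1\zeta_{j-1}$. All operator norms are at most one, since the parallel matrices are block diagonal.

Compose these stages for $j=k,\dots,1$, carrying the unused vectors $\tau_j$ by the identity. We obtain a fixed network with $k(q2^q+2)$ layers and width at most $C(8q)^k$ that maps

$$(\zeta_k,u_i)\mapsto c_1^k(y_i,1-y_i),\qquad u_i=(\tau_k,c_1\tau_{k-1},\dots,c_1^{k-1}\tau_1).$$

Let $\sigma_L$ discard the first coordinate and apply this network.

**Step 3: (Shattering)** Put $\rho=\min\{1/2,B(8q)^{-k/2}\}$ and $x_i=\frac12(1,0,\rho u_i)$. Since $\|u_i\|^2\le7$, these $q^k$ points lie in the unit ball.

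Given $y$, apply Lemma A.1 with $r=\rho\zeta_k$, whose $\ell_1$ norm is $\rho(8q)^{k/2}\le B$. Then

$$f(x_i)=\tfrac12\alpha\rho\,c_1^k\,(2y_i-1).$$

By (A.1), the margin is at least $C_\delta^{-1}m^{-\delta}\min\{1,B/\sqrt m\}$ and the width is at most $C_\delta m^{1+\delta}$. The decoder has at most $C_\delta\log m$ layers. ∎

### A.5. Proof of Theorem 3.4

Let $M=8\lceil\log_2L\rceil$. Choose $N=L-1$ words $w_a$ from a Varshamov–Gilbert code of length $M$, and put $z_a=\phi(w_a)$. The points $(z_a,1,1)/\sqrt3$ lie in the unit ball.

For every labelling, Lemma A.2 gives a ReLU network with $L$ layers, of the same dimensions each time, such that $f=\pm c_0/\sqrt3$ at these points according to the labels. Each matrix has operator norm at most one and at most $2M+3$ rows. Its $(2,1)$ norm is therefore at most $2M+3\le C\log L$.

With $b_l=2M+3$, the class thus shatters $L-1$ points with margin $c_0/\sqrt3$. The two bounds on $\mathfrak R_n$ follow from (2.2) and Corollary 3.3. ∎
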